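\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Optimal convergence of Richelot iterations]{Optimal convergence of Richelot iterations for genus 2 Kleinian functions}
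\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov proved that Richelot iterations converge quadratically if the roots of the sextic are paired by three disjoint discs. We replace the discs by a canonical choice of the next pairing, describe all Richelot sequences that converge to a sextic with three double roots, and find their exact rate. We then show that two preliminary steps give a rate which is bounded below uniformly over all curves of genus 2, and that one step is not enough. The best rate for a given curve is bounded on both sides, with sharp constants, by an invariant of its period lattice. The computed Kleinian functions converge with the same exponent.
\end{abstract}
\maketitle

\section{Introduction}

The Richelot construction takes a curve $y^2=f(x)$ of genus 2, together with one of the 15 partitions of the roots of $f$ into pairs, to a curve with an isogenous Jacobian. Bost and Mestre~\cite{BM} iterated it to compute periods when the roots are real; see also~\cite{Chow} for complex curves. In~\cite{S1,S2,S3} Smirnov developed this iteration into a method for evaluating Kleinian functions.

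We first recall what is known about its convergence. Suppose that three disjoint discs contain two roots of $f$ each, and pair the roots by these discs at every step. By~\cite[Theorem~3.8]{S3} the resulting polynomials $f^{(n)}$ tend to a polynomial $g$ with three double roots, with error at most $C\exp(-D2^n)$ for unspecified constants depending on $f$. By~\cite[Theorem~4.1]{S3} the Kleinian functions of weight 2 converge as well, but no rate is given. Suitable discs always exist~\cite{S4}. This leaves open which other choices lead to convergence, how fast it can be, and whether the speed can be made independent of the curve.

Here we answer these questions. We define a \emph{right} choice of the next pairing, which needs no discs. For almost every $f$ the right iteration converges from each of the 15 initial pairings, and we give a necessary and sufficient condition for convergence. Conversely, every Richelot sequence tending to a polynomial with three double roots is eventually right. For such a sequence
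\[
\|f^{(n)}-g\|\asymp\exp(-2\pi s2^n),
\]
where the \emph{exponent} $s$ is read off from a period matrix (Theorem~\ref{thRight}). In the setting of~\cite{S3} we also obtain a best possible explicit estimate (Theorem~\ref{thDiscs}).

Our main result, Theorem~\ref{thMain}, concerns the best exponent. Let $\mu(f)$ be the largest value of $\min_{m\in\ZZ^2\setminus0}m^T(\im\Omega)m$ over all Riemann matrices $\Omega$ of the curve. No sequence has exponent above $\mu(f)/2$. On the other hand, for \emph{every} curve two preliminary steps followed by the right iteration give
\[
s\ge\frac{\mu(f)}{10}\ge\frac{\sqrt3}{20}.
\]
The constants $1/2$ and $1/10$ are optimal, and so is the number of preliminary steps. Indeed, there are curves with arbitrarily large $\mu(f)$ for which one preliminary step, and in particular any choice of discs, gives only $s\le2/(3\mu(f))$. A rule involving only the roots attains $s\ge\mu(f)/11$ (Corollary~\ref{corAlgo}). Finally, the Kleinian functions computed from $N$ steps have error $O(2^N\exp(-2\pi s2^N))$ (Theorem~\ref{thKlein}).

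The notion of a right choice is modelled on the complex arithmetic-geometric mean~\cite{Cox,CT}. In terms of theta constants our iteration is Borchardt's mean, whose complex theory was developed in~\cite{Dupont,Jarvis,Kieffer}. Quadratic convergence of Borchardt sequences with good signs is known~\cite{Dupont}, but it does not imply convergence of the sextics. This difference is the reason for the preliminary steps.

Section~\ref{secPrelim} fixes the notation and lists the known facts that we use. Right sequences are studied in Section~\ref{secRight}, and the main theorem is proved in Section~\ref{secRate}. Section~\ref{secKlein} treats Kleinian functions, and Section~\ref{secAlgo} contains the algorithm.

\section{Preliminaries}\label{secPrelim}

Throughout, $\{j,k,l\}=\{1,2,3\}$. As in~\cite{S3}, a complex polynomial is \emph{admissible} if it has degree 5 or 6 and no multiple roots. A non-zero polynomial $f$ of degree at most 6 is considered to have a root of multiplicity $6-\deg f$ at infinity.

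\subsection{Period lattices}
For admissible $f$ let $\Lambda=\Per_f\subset\CC^2$ be the lattice of periods of $(dx/y,\,x\,dx/y)^T$, with its intersection pairing. A symplectic basis $a_1,a_2,b_1,b_2$ gives matrices $A=(a_1\ a_2)$, $B=(b_1\ b_2)$ and the Riemann matrix $\Omega=A^{-1}B=X+iY$. The Hermitian norm of the polarization is
\begin{equation}\label{eqNorm}
\|An+Bm\|^2=m^TYm+(n+Xm)^TY^{-1}(n+Xm),\qquad m,n\in\ZZ^2.
\end{equation}
A \emph{Lagrangian} is a primitive isotropic subgroup $L\subset\Lambda$ of rank 2, that is, the span of $a_1,a_2$ for some symplectic basis. Put $a_3=-a_1-a_2$, and for $\alpha\in L^*=\operatorname{Hom}(L,\ZZ)$ put $\alpha_j=\alpha(a_j)$. We write $\alpha$ either as $(\alpha_1,\alpha_2)\in\ZZ^2$ or as a triple with sum zero. By~\eqref{eqNorm}, $Y$ is the quadratic form on $L^*$ dual to the norm on $L$. It depends only on $L$, and we denote it by $Y_L$. Define $\tau_j,\lambda_j,q_j$ by
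\[
\Omega(\alpha)=\alpha^T\Omega\alpha=\tau_1\alpha_1^2+\tau_2\alpha_2^2+\tau_3\alpha_3^2,\qquad\lambda_j=\im\tau_j,\qquad q_j=e^{\pi i\tau_j}.
\]
The classes of $L^*/2L^*$ are represented by
\[
v_0=0,\quad v_1=(0,1,-1),\quad v_2=(-1,0,1),\quad v_3=(1,-1,0).
\]

A basis of $L$ is \emph{obtuse} if all $\lambda_j\ge0$. Such a basis exists, and the numbers $\lambda_j$ are then, up to order, invariants of $Y$, called its Selling parameters or \emph{conorms}~\cite{CS}. If $Y$ is \emph{reduced}, i.e. $2|Y_{12}|\le Y_{11}\le Y_{22}$, the conorms are $|Y_{12}|$, $Y_{11}-|Y_{12}|$ and $Y_{22}-|Y_{12}|$. At most one of them vanishes. Let $\lambda(Y)$ be the least conorm and $\min Y$ the least value of $Y$ on non-zero lattice vectors. Then
\begin{equation}\label{eqConorm}
2\lambda(Y)\le\min Y,\qquad3\lambda(Y)^2\le\tfrac34(\min Y)^2\le\det Y.
\end{equation}
We put $\mu(f)=\max_L\min Y_L$. The maximum exists, since a lower bound for $\min Y_L$ bounds the covolume of $L$ from above. Siegel's reduction theory~\cite[\S3]{Klingen} gives $\mu(f)\ge\sqrt3/2$.

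\subsection{Richelot construction}
A \emph{splitting} $P$ of $f$ is a partition of its roots into three pairs, or equivalently a factorization $f=p_1p_2p_3$ into polynomials of degree at most 2, up to order and scalars. Let $\Delta$ be the determinant whose columns are the coefficients of $1,x,x^2$ in $p_1,p_2,p_3$, and let $[p,q]=p'q-pq'$. If $\Delta\ne0$, then
\[
\hat f=H(f,P)=\frac{[p_2,p_3][p_3,p_1][p_1,p_2]}{4\Delta}
\]
is admissible. The construction commutes with the action of $\mathrm{SL}_2(\CC)$ on binary sextics. We call a Riemann matrix, or its principally polarized surface, \emph{decomposable} if that surface is a polarized product of elliptic curves. For the following facts see~\cite[Subsection~2.2]{S2} and~\cite[Chapter~8]{Smith}.

\begin{proposition}\label{propRichelot}
Identify pairs of roots with the non-zero elements of $\Lambda/2\Lambda$ through the corresponding points of order 2.
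\begin{enumerate}
\item Splittings correspond bijectively to maximal isotropic subgroups of $\Lambda/2\Lambda$. Each such subgroup is the image of a Lagrangian.
\item Let $\Lambda_P\subset\Lambda$ be the preimage of the subgroup attached to $P$, equipped with one half of the pairing. Then $\Delta=0$ if and only if $\CC^2/\Lambda_P$ is decomposable.
\item If $\Delta\ne0$, then $\Per_{\hat f}=\Lambda_P$ with this pairing, and the splitting of $\hat f$ into the three brackets corresponds to $2\Lambda/2\Lambda_P$.
\end{enumerate}
\end{proposition}

If $P$ is induced by a Lagrangian $L$, we number its pairs so that the $j$th pair corresponds to $a_j$. In this case $\Lambda_P=L+2\Lambda$ has the Riemann matrix $2\Omega$, with the same matrix $A$. We call this step \emph{doubling along $L$}.

A \emph{Richelot sequence} consists of admissible polynomials $f^{(n)}$ and splittings $P^{(n)}$ with $f^{(0)}=f$ and $f^{(n+1)}=H(f^{(n)},P^{(n)})$. We write $\Lambda_n=\Per_{f^{(n)}}$. We call the sequence \emph{convergent} if $f^{(n)}$ tends to a non-zero polynomial with three distinct double roots in $\CC\PP(1)$.

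\subsection{Theta constants}
For $v,\beta\in\ZZ^2$ put
\[
\theta[v,\beta](\zeta,\Omega)=\sum_{\alpha\in v+2\ZZ^2}\exp\bigl(\pi i\,\Omega(\alpha)/4+\pi i\,\alpha\cdot(\zeta+\beta/2)\bigr).
\]
Let $\beta_0=0$, $\beta_1=(1,0)$, $\beta_2=(0,1)$, $\beta_3=(1,1)$ and $\vartheta_c=\theta[0,\beta_c](0,\Omega)$. We use the following classical facts~\cite[Chapter~IIIa]{Mumford}, \cite[Chapter~IV]{Igusa}.

The decomposable matrices form a proper analytic subset of the Siegel half-space. Every other matrix is the Riemann matrix of a curve, and its ten even theta constants are non-zero. The six roots of $f$ correspond to the odd characteristics through the equations
\begin{equation}\label{eqGradient}
\nabla\theta[v,\beta](0,\Omega)\cdot A^{-1}(1,x)^T=0,
\end{equation}
since the Gauss map of the theta divisor is the canonical map of the curve. Here $(1,\infty)$ is read as $(0,1)$. The $j$th pair is given by the two odd characteristics with $v=v_j$. A partition of the roots into two triples corresponds to an even characteristic, namely the sum of the characteristics in either triple. By Thomae's formula, the eighth power of this theta constant is the product of the squared differences of roots within the two triples, times a factor independent of the partition. Finally, for even $[v,\beta]$,
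\begin{gather}
\theta[v,\beta](0,2\Omega)^2=\frac14\sum_{c=0}^3(-1)^{v\cdot\beta_c}\,\vartheta_c\,\theta[0,\beta+\beta_c](0,\Omega),\label{eqDupl}\\
\theta[v,0](2\zeta,2\Omega)\,\theta[v,0](0,2\Omega)=\sum_{c=0}^3\theta[v_c,0](2\zeta,4\Omega)\,\theta[v+v_c,0](2\zeta,4\Omega).\label{eqDuplZ}
\end{gather}

We shall need the first terms of some of these series. For $\alpha\in v_j+2\ZZ^2$ we have
\begin{equation}\label{eqMonomial}
e^{\pi i(\Omega(\alpha)-\Omega(v_j))/4}=q_j^{\alpha_j^2/4}\,q_k^{(\alpha_k^2-1)/4}\,q_l^{(\alpha_l^2-1)/4}.
\end{equation}
The degree $d$ of this monomial satisfies $3\alpha_j^2+(\alpha_k-\alpha_l)^2=8d+4$. The vectors $\pm v_j$ give the monomial $1$, and $\pm(v_k-v_l)$ give $q_j$. Every other vector gives a monomial of degree $d\ge3$ involving at least two variables, and there are at most $4d$ such vectors for each $d$.

Identify $x\in\CC\PP(1)$ with the line of linear forms in $(\CC^2)^*=L^*\otimes\CC$ that vanish at $(1,x)^T$. Then $x_j=\alpha_j/(\alpha_k-\alpha_l)$ is a M\"obius coordinate on $\CC\PP(1)$ which depends only on $A$ and vanishes at $v_j$. The two gradients in~\eqref{eqGradient} with $v=v_j$ are proportional to $v_j\pm q_j(v_k-v_l)$ plus terms of degree at least 3, and their $j$th coordinates are divisible by $q_j$. Hence, as $q=(q_1,q_2,q_3)\to0$, the roots in the $j$th pair are
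\begin{equation}\label{eqRoots}
x_j=\pm q_j\bigl(1+O(|q|^2)\bigr).
\end{equation}
We also put
\[
\kappa_j=\frac{\vartheta_k\vartheta_l}{\vartheta_0\vartheta_j},\qquad w_j=\frac{1-\kappa_j}{1+\kappa_j}.
\]
By~\eqref{eqDupl} and~\eqref{eqMonomial},
\begin{equation}\label{eqW}
w_j=\frac{\theta[v_j,\beta_j](0,2\Omega)^2}{\vartheta_j(2\Omega)^2}=4q_kq_l\,\frac{(1-q_j^2+R_j)^2}{\vartheta_j(2\Omega)^2},
\end{equation}
where $R_j$ is a signed sum of the squares of the monomials of degree $d\ge3$, one for each pair $\pm\alpha$.

\section{Right iterations of the Richelot construction}\label{secRight}

\subsection{The right choice of a splitting}
Let $P=(p_1,p_2,p_3)$ be a splitting of an admissible polynomial. The two roots of $[p_k,p_l]$ are distinct, and they are the double roots of members of the pencil spanned by $p_k$ and $p_l$. If we move them to $0$ and $\infty$, the roots of $p_k$ and $p_l$ become $\pm e_k$ and $\pm e_l$. Interchanging $0$ and $\infty$ if necessary, we may assume that $|e_k|\le|e_l|$.

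\begin{definition}
In this coordinate put $\rho_j=|e_k/e_l|\in(0,1]$, and assign the root $0$ to the index $k$ and the root $\infty$ to the index $l$. If $\Delta\ne0$, each index receives two roots of $\hat f$. The resulting splitting of $\hat f$ is a \emph{right successor} of $P$. It is unique unless some $\rho_j=1$. A Richelot sequence is \emph{right from the index $m$} if $P^{(n+1)}$ is a right successor of $P^{(n)}$ for all $n\ge m$. It is \emph{right} if this holds with $m=0$. We also put
\[
U_j=\frac{\rho_k\rho_l}{\rho_j},\qquad\xi(f,P)=\max_jU_j.
\]
\end{definition}

In an arbitrary coordinate let $e_j,e_j'$ be the roots of $p_j$ and let $\delta_j=|e_j-e_j'|$. The cross-ratio
\[
m_j=\frac{(e_k-e_l')(e_k'-e_l)}{(e_k-e_l)(e_k'-e_l')}=1-\frac{(e_k-e_k')(e_l-e_l')}{(e_k-e_l)(e_k'-e_l')}
\]
equals $(e_k+e_l)^2/(e_k-e_l)^2$ in the special coordinate above. Therefore
\begin{equation}\label{eqRho}
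\rho_j=\left|\frac{1-\sqrt{m_j}}{1+\sqrt{m_j}}\right|,\qquad\re\sqrt{m_j}\ge0.
\end{equation}
If the three pairs shrink to distinct finite points $t_1,t_2,t_3$, it follows that
\begin{equation}\label{eqUdelta}
\rho_j\sim\frac{\delta_k\delta_l}{4|t_k-t_l|^2},\qquad U_j\sim\frac{\delta_j^2\,|t_k-t_l|^2}{4|t_j-t_k|^2|t_j-t_l|^2}.
\end{equation}
Thus $\xi$ is a M\"obius invariant substitute for $\max_j\delta_j^2$.

\begin{lemma}\label{lemDiscs}
Let the roots of $p_j$ lie in $D_j$, where $D_1,D_2,D_3\subset\CC\PP(1)$ are disjoint open discs. Then all $\rho_j<1$, we have $\Delta\ne0$, and the $j$th pair of the right successor lies in $D_j$.
\end{lemma}
\begin{proof}
This refines~\cite[Proposition~3.3]{S3}. In the special coordinate write $D_k$ as $a|x|^2+2\re(bx)+c<0$. Averaging over $\pm e_k$ and over $\pm e_l$ gives $a|e_k|^2+c<0<a|e_l|^2+c$. Hence $|e_k|<|e_l|$, $a>0$ and $c<0$, so $0\in D_k$. Symmetrically, $\infty\in D_l$. In particular the three brackets are not proportional, so $\Delta\ne0$.
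\end{proof}

\begin{lemma}\label{lemDictionary}
Let $P$ be induced by a Lagrangian $L$ with Riemann matrix $\Omega$.
\begin{enumerate}
\item For a suitable order within each pair, $m_j=\kappa_j^2$ for all $j$. Consequently $\rho_j=\min(|w_j|,|w_j|^{-1})$.
\item If $\Delta\ne0$, the splitting of $\hat f$ induced by $L$ is a right successor of $P$ if and only if $|w_j|\le1$ for all $j$. In that case the two numberings of its pairs agree.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A triple containing one root from each pair has a characteristic with $v=0$, and replacing $e_j$ by $e_j'$ adds $[0,\beta_j]$ to it. Order the pairs so that $\{e_1,e_2,e_3\}$ corresponds to $\vartheta_0$. Thomae's formula gives $(\vartheta_j/\vartheta_0)^8=m_k^2m_l^2$, whence $\kappa_j^8=m_j^4$. So $m_j/\kappa_j^2$ is constant on the connected set of indecomposable matrices. It tends to $1$ as $q\to0$, by~\eqref{eqRoots}.

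(ii) The set $\mathcal U$ of matrices for which both $\Omega$ and $2\Omega$ are indecomposable is connected. For fixed $A$, the labelled roots of $f$ and $\hat f$ depend holomorphically on $\Omega\in\mathcal U$ by~\eqref{eqGradient}. For small $q$ the $j$th pairs of both polynomials are close to $v_j$. By Lemma~\ref{lemDiscs}, $L$ then induces the right successor. In particular, $[p_k,p_l]$ has one root in the $k$th pair of $\hat f$ and one in the $l$th. By continuity this last property holds on all of $\mathcal U$.

Move these two roots to $0$ and $\infty$ respectively and put $\tilde w=-e_k/e_l$. This is a holomorphic function on $\mathcal U$, and $((1-\tilde w)/(1+\tilde w))^2=m_j=\kappa_j^2$. So either $\tilde w\equiv w_j$ or $\tilde w\equiv1/w_j$. For small $q$ both $|\tilde w|$ and $|w_j|$ are less than $1$. Hence $\tilde w\equiv w_j$, which proves the claim.
\end{proof}

\subsection{Convergence of right sequences}

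\begin{theorem}\label{thRight}
Let $f$ be an admissible polynomial.
\begin{enumerate}
\item For every infinite right sequence starting at $f$ there is a unique Lagrangian $L\subset\Per_f$ such that $\Lambda_n=L+2^n\Per_f$ for all $n$.
\item This sequence is convergent if and only if $s=\lambda(Y_L)$ is positive. In that case its limit $g$ satisfies
\begin{equation}\label{eqExponent}
\|f^{(n)}-g\|\asymp\exp(-2\pi s2^n)\qquad(n\to\infty).
\end{equation}
If the double roots $t_j$ of $g$ are finite, then, for an obtuse basis of $L$,
\begin{equation}\label{eqDelta}
\delta_j^{(n)}\sim4\,\frac{|t_j-t_k||t_j-t_l|}{|t_k-t_l|}\exp(-\pi\lambda_j2^n).
\end{equation}
\item Every convergent Richelot sequence is right from some index.
\item For $f$ outside a set of Lebesgue measure zero, the right iteration from each of the 15 splittings never meets $\Delta=0$ and is convergent.
\end{enumerate}
\end{theorem}

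By (ii) and (iii), every convergent Richelot sequence satisfies~\eqref{eqExponent} for a unique $s>0$, which we call its \emph{exponent}. If the sequence is right from the index $m$, and $L_m\subset\Lambda_m$ is the corresponding Lagrangian, then $s=2^{-m}\lambda(Y_{L_m})$.

The proof needs three lemmas. The first is an estimate of the kind used in~\cite{Dupont,Kieffer}.

\begin{lemma}\label{lemHigh}
If $\min Y\ge\sqrt3/2$, then $|w_j|<1$ for all $j$. Moreover, $|\vartheta_c|\ge0.59$ for $c=0,\dots,3$, and all theta constants have modulus at most $1.41$.
\end{lemma}
\begin{proof}
A change of basis of $L$ only permutes $\vartheta_1,\vartheta_2,\vartheta_3$, so let $Y$ be reduced with $Y_{12}\ge0$. Then $Y(1,1)\ge2Y_{11}$ and $Y(\alpha)\ge\frac34Y_{11}\max(\alpha_1^2,\alpha_2^2)$. Put $Q=e^{-\pi\sqrt3/2}<0.066$. The sum of $e^{-\pi Y(\alpha)}$ over $\alpha\ne0,\pm v_1,\pm v_2,\pm v_3$ is at most
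\[
2Q^2+\sum_{r\ge2}8rQ^{3r^2/4}<0.014.
\]
Hence $|\vartheta_c-1|\le\sum_{\alpha\ne0}e^{-\pi Y(\alpha)}<0.41$. By Poisson summation, the sum of $e^{-\pi Y}$ over a translate of $\ZZ^2$ does not exceed the sum over $\ZZ^2$. This gives the bound $1.41$.

Next, $|\log\vartheta_c-(\vartheta_c-1)|\le0.41^2/(2\cdot0.59)<0.143$. The vectors $\pm v_1,\pm v_2,\pm v_3$ contribute $-8e^{\pi i\Omega(v_j)}$ to $\vartheta_k+\vartheta_l-\vartheta_0-\vartheta_j$. Therefore
\[
|\log\kappa_j|\le8Q+4\cdot0.014+4\cdot0.143<\pi/2.
\]
So $\re\kappa_j>0$, that is, $|w_j|<1$.
\end{proof}

\begin{lemma}\label{lemBack}
Let $\hat P$ be a right successor of $P$, and let $L$ be a Lagrangian of $\Lambda_P$ inducing $\hat P$. Then $L$ is a Lagrangian of $\Lambda$ inducing $P$.
\end{lemma}
\begin{proof}
The splitting $\hat P$ has no pair in common with the splitting into brackets. By Proposition~\ref{propRichelot}, the images of $L$ and $2\Lambda$ in $\Lambda_P/2\Lambda_P$ are complementary. So $\Lambda_P=L+2\Lambda$, and $L/2L$ maps isomorphically onto $\Lambda_P/2\Lambda$. If $v\in\Lambda\cap\QQ L$, then $2v\in L\cap2\Lambda=2L$. Thus $L$ is primitive in $\Lambda$.
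\end{proof}

\begin{lemma}\label{lemStep}
In the situation of Lemma~\ref{lemBack}, let $\Omega$ be a Riemann matrix of $f$ attached to $L$, and mark the invariants of $\hat P$ by hats. Then $\rho_j=|w_j|$ and
\begin{equation}\label{eqStep}
\hat\rho_j=\left|\frac{1-\hat\kappa_j}{1+\hat\kappa_j}\right|,\qquad\hat\kappa_j=\sqrt{\frac{1-w_j^2}{1+w_1w_2w_3}},\qquad\re\hat\kappa_j>0.
\end{equation}
Moreover, $\max_j\hat\rho_j<1$ and $\max_j\hat\rho_j\le(\max_j\rho_j)^2$.
\end{lemma}
\begin{proof}
Lemma~\ref{lemDictionary} gives $\rho_j=|w_j|\le1$. Since $\vartheta_j^2=\kappa_k\kappa_l\vartheta_0^2$, formula~\eqref{eqDupl} shows that the squares of the even theta constants of $2\Omega$ are
\begin{equation}\label{eqTen}
\begin{aligned}
v=0:&\quad\tfrac14\vartheta_0^2(1+\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1),&&\tfrac12\vartheta_0\vartheta_j(1+\kappa_j);\\
v=v_j:&\quad\tfrac14\vartheta_0^2(1+\kappa_k\kappa_l-\kappa_j\kappa_k-\kappa_j\kappa_l),&&\tfrac12\vartheta_0\vartheta_j(1-\kappa_j).
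\end{aligned}
\end{equation}
Here the first column has $\beta=0$ and the second has $\beta=\beta_j$. We have $1+\kappa_j=2/(1+w_j)$ and
\[
1+\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1=\frac{4(1+w_1w_2w_3)}{(1+w_1)(1+w_2)(1+w_3)}.
\]
So the first row of~\eqref{eqTen} yields
\[
\kappa_j(2\Omega)^2=\frac{2\kappa_j(1+\kappa_k)(1+\kappa_l)}{(1+\kappa_j)(1+\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1)}=\frac{1-w_j^2}{1+w_1w_2w_3}.
\]
The last numerator and denominator are non-zero, because the even theta constants of $\Omega$ and $2\Omega$ are. As $|w_j|\le1$, both have positive real part, so their quotient is not in $(-\infty,0]$. Together with~\eqref{eqRho} this proves~\eqref{eqStep} and $\hat\rho_j<1$.

For the same reason, $(1-\hat\kappa_j)/(1+\hat\kappa_j)$ is a holomorphic function of $(w_1,w_2,w_3)$ in the unit polydisc. It is bounded by $1$ and vanishes to second order at $0$. The Schwarz lemma on lines through $0$ gives the last inequality.
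\end{proof}

\begin{proof}[Proof of Theorem~\ref{thRight}]
(i) By Lemma~\ref{lemStep}, $\rho_j^{(n)}\to0$. Choose a matrix $\Omega$ for the $n$th step as in that lemma. Then all $\kappa_j\to1$. By~\eqref{eqTen}, for large $n$ the six even theta constants of $2\Omega$ with $v\ne0$ are less than a quarter of the largest one in modulus. The other four belong to the partitions into triples that separate every pair of $P^{(n+1)}$, and these four partitions determine $P^{(n+1)}$.

By Thomae's formula, the ratios of the moduli of the even theta constants depend only on the partitions, and not on the symplectic basis. Take a Lagrangian $L\subset\Lambda_{n+1}$ with $\min Y_L\ge\sqrt3/2$. By Lemma~\ref{lemHigh}, each of its four constants $\vartheta_c$ exceeds a quarter of the largest theta constant in modulus. Hence $L$ induces $P^{(n+1)}$. By Lemmas~\ref{lemDictionary} and~\ref{lemHigh}, all later steps are doublings along $L$. By Lemma~\ref{lemBack}, so are all earlier steps. Uniqueness follows from $L=\bigcap_n\Lambda_n$.

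(iii) We may assume that $g$ is a multiple of $x^2(x^2-1)^2$. For large $n$ the roots of $f^{(n)}$ form three close pairs, and we claim that $P^{(n)}$ consists of them.

Suppose that $P^{(n)}$ contains exactly one close pair, by symmetry the one near $0$. Then, up to scalars, $p_1$ is close to $x^2$ and $p_2$ to $x^2-1$. Since $[x^2,x^2-1]=-2x$, the polynomial $f^{(n+1)}$ has a root near $\infty$. This is impossible for large $n$.

Suppose that $P^{(n)}$ contains no close pair. Then its factors are, up to scalars, close to $x^2-1$, $x^2+x$ and $x^2-x$. These have $\Delta=-2$ and brackets $-2x^2$, $(x-1)^2$, $(x+1)^2$. So $f^{(n+1)}$ is close to $g/4$, which is again impossible. The claim follows, and Lemma~\ref{lemDiscs} gives (iii).

(ii) Take an obtuse basis. At the $n$th step $q_j$ is replaced by $q_j^{2^n}$. If $\lambda_j=0$, then $|q_j|=1$ and $|q_k|,|q_l|<1$. All three remainders in~\eqref{eqW} then tend to $0$, since their monomials involve at least two variables, and the denominators tend to $1$. As $|1-q_j^{2^{n+1}}|\le2$, we obtain
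\begin{equation}\label{eqWall}
\lambda_j=0\quad\Longrightarrow\quad\liminf_{n\to\infty}U_j^{(n)}\ge1.
\end{equation}
For a convergent sequence $U_j^{(n)}\to0$, by~\eqref{eqUdelta} and the proof of (iii). Hence $s>0$.

Conversely, let $s>0$ and put $\varepsilon_n=\exp(-2\pi s2^n)$. By~\eqref{eqRoots}, the sum and the product of the $x_j$-coordinates of the $j$th pair are $O(\varepsilon_n)$. So $f^{(n)}=c_nh_n$ with $h_n=h+O(\varepsilon_n)$, where $h$ has double roots at $v_1,v_2,v_3$. We normalize by $\ell(h_n)=\ell(h)=1$ for a linear functional $\ell$.

Near $h$ the map $H$, taken for the splitting into close pairs, is holomorphic and homogeneous of degree 1. It fixes $h$, because $x^2$, $(x-1)^2$, $(x+1)^2$ have $\Delta=4$ and the product of their brackets is $16x^2(x^2-1)^2$. Thus $c_{n+1}/c_n=\ell(H(h_n))=1+O(\varepsilon_n)$. It follows that $f^{(n)}=g+O(\varepsilon_n)$ for a non-zero multiple $g$ of $h$.

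By~\eqref{eqW}, $U_j^{(n)}\sim4\exp(-2\pi\lambda_j2^n)$, and~\eqref{eqUdelta} gives~\eqref{eqDelta}. Finally, in a coordinate where the $t_j$ are finite, $(e_j-e_j')^2$ is a holomorphic function of the polynomial near $g$ and vanishes at $g$. So $\max_j(\delta_j^{(n)})^2=O(\|f^{(n)}-g\|)$, which is the lower bound in~\eqref{eqExponent}.

(iv) Let $\Omega$ be a Riemann matrix of $f$. If the iteration meets $\Delta=0$, then $\gamma\Omega$ is decomposable for some $\gamma\in\mathrm{GSp}_4^+(\QQ)$. If it is infinite but not convergent, then $\im(\gamma\Omega)_{12}=0$ for some $\gamma\in\mathrm{Sp}_4(\ZZ)$. These are countably many proper real-analytic conditions on $\Omega$. Since the local period map is holomorphic and open, they define a set of polynomials of measure zero.
\end{proof}

\subsection{Polynomials with roots in three discs}
Suppose that the $j$th pair lies in an open disc $D_j$. Define $r_j\in(0,1)$ by requiring that some M\"obius transformation take $D_j$ to the unit disc and the pair to $\pm r_j$. This number is an increasing function of the hyperbolic distance between the two roots in $D_j$.

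\begin{theorem}\label{thDiscs}
Let disjoint open discs $D_1,D_2,D_3$ contain two roots of an admissible polynomial $f$ each. The sequence obtained by pairing the roots by these discs is right and convergent, and
\[
r_j^{(n)}\le r_j^{2^n},\qquad\lambda_j\ge\frac1\pi\log\frac1{r_j}.
\]
For no $n$ and no value of $r_j$ can the first bound be lowered.
\end{theorem}
\begin{proof}
The sequence is infinite and right by Lemma~\ref{lemDiscs}. Let $D_j$ be the unit disc, $p_j=x^2-r_j^2$ and $p_k=ax^2+bx+c$. Then
\[
[p_j,p_k]=bx^2+2(c+ar_j^2)x+br_j^2,
\]
so its roots are interchanged by $x\mapsto r_j^2/x$. One of them lies in $D_k$, hence the other has modulus at most $r_j^2$. The same holds for $[p_j,p_l]$. Therefore $r_j^{(1)}\le r_j^2$, and the first bound follows by induction.

Lemma~\ref{lemDiscs}, applied to slightly smaller discs, shows that the roots stay in compact subsets of the $D_j$. In a coordinate where these subsets are bounded, $\delta_j^{(n)}=O(r_j^{2^n})$, and so $U_j^{(n)}\to0$. By~\eqref{eqWall} all conorms are positive. Thus the sequence converges, and~\eqref{eqDelta} gives the second bound.

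For the last claim take $(x^2-r^2)(x^2-t^2)^2$ with $t>1$, the unit disc, and two small discs around $\pm t$. After $n$ steps its first pair is $\pm t(r/t)^{2^n}$. Now let $t\to1$ and perturb the double roots.
\end{proof}

\section{The optimal rate of convergence}\label{secRate}

For a Richelot sequence we write $\xi_n=\xi(f^{(n)},P^{(n)})$.

\begin{theorem}\label{thMain}
Let $f$ be any admissible polynomial, and let $\mu=\mu(f)\ge\sqrt3/2$.
\begin{enumerate}
\item There is a convergent Richelot sequence starting at $f$, right from the index $2$, for which
\[
s\ge\mu/10,\qquad\xi_n\le4.5\exp(-\pi\mu2^n/5)\quad(n\ge3).
\]
\item Every Richelot sequence starting at $f$ satisfies $\xi_n\ge3\exp(-\pi\mu2^n)$ for $n\ge1$. If it is convergent, then $s\le\mu/2$.
\item For each $T\ge3$ there is a polynomial with $\mu=T$ whose largest exponent is $T/10$, and another whose largest exponent is $T/2$.
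\item For each $T\ge3$ there is a polynomial with $\mu=T$ such that every convergent sequence which is right from the index $1$ has $s\le2/(3T)$. This includes all sequences of Theorem~\ref{thDiscs}.
\end{enumerate}
\end{theorem}

We first compare $\xi$ with the conorms, and then give a criterion that lets us avoid $\Delta=0$.

\begin{lemma}\label{lemXi}
Let $P$ be a splitting of an admissible polynomial $f$.
\begin{enumerate}
\item If $P$ is induced by a Lagrangian with all $|q_j|\le1/8$, then
\[
|\log(U_j/4)+2\pi\lambda_j|\le0.11.
\]
\item If $\xi=\xi(f,P)\le1/16$, then the right sequence starting from $(f,P)$ is infinite and convergent, $\xi_n$ decreases, and
\[
|\log(\xi/4)+2\pi s|\le0.21.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In~\eqref{eqW} we have $|q_j|^2\le1/64$, $|R_j|\le\sum_{d\ge3}2d\,64^{-d}<3\cdot10^{-5}$, and
\[
|\vartheta_j(2\Omega)-1|\le\sum_{\alpha\ne0}64^{-(\alpha_1^2+\alpha_2^2+\alpha_3^2)}<0.0015.
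\]
So $\bigl|\log|w_j/(4q_kq_l)|\bigr|<0.036$. In particular $\rho_j=|w_j|$, and (i) follows.

(ii) If $\Delta=0$, the $p_j$ lie in one pencil, so in a suitable coordinate their roots are $\pm e_j$. Number them so that $|e_1|\le|e_2|\le|e_3|$. Then $\rho_2=\rho_1\rho_3$ and $U_2=1$, a contradiction. Hence $\Delta\ne0$ and Lemma~\ref{lemStep} applies.

Put $u_j=w_kw_l/w_j$ and $W=w_1w_2w_3$. Then $|u_j|\le1/16$, $|w_j|^2=|u_ku_l|\le1/256$ and $|W|=|u_1u_2u_3|\le1/4096$. Formula~\eqref{eqStep} gives $|\hat\kappa_j-1|<0.0021$ and
\[
\hat\rho_j=\left|\frac{1-\hat\kappa_j^2}{(1+\hat\kappa_j)^2}\right|=\rho_j^2\left|\frac{1+u_j}{(1+W)(1+\hat\kappa_j)^2}\right|.
\]
Thus $|\log(4\hat\rho_j/\rho_j^2)|\le0.0646+0.0003+0.0022<0.07$, and
\[
\bigl|\log(\hat U_j/4)-2\log(U_j/4)\bigr|\le0.21.
\]
In particular $\hat\xi\le\xi/50$, so the argument can be repeated indefinitely and $\xi_n\to0$. By~\eqref{eqWall} and Theorem~\ref{thRight} the sequence converges. Summing a geometric series, we get
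\[
\bigl|2^{-n}\log(U_j^{(n)}/4)-\log(U_j/4)\bigr|\le0.21.
\]
By (i), the first term tends to $-2\pi\lambda_j$. It remains to take the maximum over $j$.
\end{proof}

\begin{lemma}\label{lemProduct}
Let $Y=\im\Omega$ be reduced, with $\det Y>1/2$. Then $\Omega$ is decomposable if and only if $\Omega_{12}\in\ZZ$. In particular, any Riemann matrix with $\det Y>1/2$ and $\lambda(Y)>0$ is indecomposable.
\end{lemma}
\begin{proof}
The condition is clearly sufficient. For the converse take $A=I$. By~\eqref{eqNorm}, $\|a_2\|^2=Y_{11}/\det Y<2Y_{11}$. Since $Y$ is reduced, $a_2$ is a shortest non-zero vector of $L$. Vectors outside $L$ have squared norm at least $Y_{11}$. Thus every non-zero lattice vector has squared norm greater than $\|a_2\|^2/2$.

If $\Omega$ is decomposable, the lattice is the orthogonal sum of two sublattices, each lying in a complex line and unimodular for the pairing. By the previous paragraph $a_2$ lies in one of them. So $\CC a_2$ contains a vector $n+\Omega m$ with $m_2=1$. Its first coordinate vanishes, that is, $n_1+m_1\Omega_{11}+\Omega_{12}=0$. Since $2|Y_{12}|\le Y_{11}$, the imaginary parts give $m_1=0$. Hence $\Omega_{12}\in\ZZ$.
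\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
(i) Suppose that a Lagrangian $L$ satisfies
\begin{equation}\label{eqGood}
\min Y_L\ge\sqrt3/2,\qquad\lambda(Y_L)>0.
\end{equation}
Then $\det Y_L\ge9/16$ by~\eqref{eqConorm}, so all the matrices $2^n\Omega$ are indecomposable. By Lemmas~\ref{lemDictionary} and~\ref{lemHigh}, repeated doubling along $L$ is an infinite right sequence. It converges with exponent $\lambda(Y_L)$.

Now choose $L$ with $\min Y_L=\mu$, and a basis in which
\[
Y_L=\begin{pmatrix}\mu&y\\y&y'\end{pmatrix},\qquad0\le2y\le\mu\le y'.
\]
If $y\ge\mu/10$, we double along $L$ from the start.

If $y<\mu/10$, we first make two steps of another kind. The lattice with basis $2a_1,a_2,b_1,2b_2$ is the preimage of a maximal isotropic subgroup of $\Lambda/2\Lambda$, so it equals $\Lambda_P$ for some $P$. This basis is symplectic, with Riemann matrix
\[
\Omega'=\begin{pmatrix}\Omega_{11}/2&\Omega_{12}\\\Omega_{12}&2\Omega_{22}\end{pmatrix}.
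\]
Thus the step replaces $Y_L$ by one half of its restriction to $K_1=\langle(1,0),(0,2)\rangle$, and it preserves the determinant. After a change of basis, the same can be done for any sublattice of index 2 in $L^*$.

The matrix $\im\Omega'$ is reduced because $y<\mu/10$. Also $\Omega_{12}\notin\ZZ$, because $\Omega$ is indecomposable. By Lemma~\ref{lemProduct}, $\Omega'$ is indecomposable, so this step has $\Delta\ne0$.

For the second step take $K_2=\langle(2,0),(-1,2)\rangle$, which has index 2 in $K_1$. We arrive at the form
\[
Y''=\tfrac14Y_L|_{K_2}=\begin{pmatrix}\mu&y-\mu/2\\y-\mu/2&y'-y+\mu/4\end{pmatrix}.
\]
It is reduced, with $\min Y''=\mu$ and $\lambda(Y'')=\mu/2-y>2\mu/5$. By Lemma~\ref{lemProduct} the second step also has $\Delta\ne0$. Now~\eqref{eqGood} holds, and we continue by doubling.

In both cases the least conorm at the $n$th step is at least $2^n\mu/10$ for $n\ge2$. Hence $s\ge\mu/10$. For $n\ge3$ the numbers $|q_j|$ at the $n$th step are at most $\exp(-0.4\pi\sqrt3)<1/8$. Lemma~\ref{lemXi}(i) gives the bound for $\xi_n$, since $4e^{0.11}<4.5$.

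(ii) Let $L_n$ be any Lagrangian of $\Lambda_n$. Then $L=\Lambda_0\cap\QQ L_n$ is a Lagrangian of $\Lambda_0$, and $d=[L:L_n]$ is a power of 2. The squared norm on $\Lambda_n$ is $2^{-n}$ times that on $\Lambda_0$. So $Y_{L_n}$ is the form $2^nY_L$ on the lattice $L_n^*\supset L^*$. The lattice $K=dL_n^*$ has index $d$ in $L^*$, and by~\eqref{eqConorm}
\begin{equation}\label{eqSublattice}
2^{-n}\lambda(Y_{L_n})=d^{-2}\lambda(Y_L|_K)\le\tfrac12\min Y_L\le\mu/2.
\end{equation}
This proves $s\le\mu/2$. If $\xi_n\le1/16$, apply Lemma~\ref{lemXi}(ii) to $(f^{(n)},P^{(n)})$. Together with~\eqref{eqSublattice} it gives $\xi_n\ge4e^{-0.21}\exp(-\pi\mu2^n)$, and $4e^{-0.21}>3$. If $\xi_n>1/16$ and $n\ge1$, the bound is trivial.

(iii) Consider the Riemann matrices
\[
\Omega_1=iT\begin{pmatrix}1&1/10\\1/10&1\end{pmatrix},\quad\Omega_2=iT\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},\quad\Omega_3=\begin{pmatrix}iT&1/2\\1/2&iT\end{pmatrix}.
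\]
By Lemma~\ref{lemProduct} they belong to curves. In each case the given Lagrangian $L_0$ has $\min Y_{L_0}=T$. Let $L\ne L_0$ be another Lagrangian, with a reduced basis $c_1,c_2$ and Gram determinant $G\ge\frac34\|c_1\|^2\|c_2\|^2$. One of the basis vectors lies outside $L_0$, so $\|c_2\|^2\ge T$ by~\eqref{eqNorm}. Therefore
\[
\min Y_L=\|c_1\|^2/G\le4/(3T).
\]
So $\mu=T$ for all three curves. Moreover, the exponent of any convergent sequence has the form~\eqref{eqSublattice}, and if $L\ne L_0$ it is at most $2/(3T)<T/10$.

For $\Omega_2$, doubling along $L_0$ gives the exponent $T/2$, which is the largest by (ii). For $\Omega_1$ it gives $T/10$, and we must show that $d^{-2}\lambda(Y_{L_0}|_K)\le T/10$ for all $K$. If $d\ge8$, then~\eqref{eqConorm} bounds this number by $T/(\sqrt3\,d)<T/10$. The table lists reduced bases of all sublattices of index 1, 2 and 4, up to interchanging the coordinates.
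\[
\begin{array}{c|c|c}
d&\text{basis of }K&\lambda(Y_{L_0}|_K)/T\\\hline
1&(1,0),\ (0,1)&1/10\\
2&(1,0),\ (0,2)&1/5\\
2&(1,-1),\ (1,1)&0\\
4&(2,0),\ (0,2)&2/5\\
4&(1,0),\ (0,4)&2/5\\
4&(1,\pm1),\ (2,\mp2)&0\\
4&(2,0),\ (-1,2)&8/5
\end{array}
\]
In every row the last entry is at most $d^2/10$.

(iv) Take $\Omega_3$ and use~\eqref{eqSublattice} with $n=1$. Since $L_1\supset2L$, the lattice $K$ is $L^*$, or $2L^*$, or has index 2 in $L^*$. If $L=L_0$, then $L^*$ is a square lattice, and each such $K$ has an orthogonal basis. Then $\lambda(Y_{L_1})=0$ and the sequence is not convergent. Hence $L\ne L_0$ and $s\le2/(3T)$.
\end{proof}

\begin{remark}
If the Jacobian is not isogenous to a product, no step has $\Delta=0$. The proof then shows that the best exponent is exactly the supremum of $[L^*:K]^{-2}\lambda(Y_L|_K)$ over all Lagrangians $L$ and all sublattices $K\subset L^*$ whose index is a power of 2. The infimum of the best exponent over all curves is at least $\sqrt3/20$. We have not determined its value.
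\end{remark}

\section{Error of the computed Kleinian functions}\label{secKlein}

We recall the necessary facts from~\cite{S1,S2}, as collected in~\cite[Section~2]{S3}. The homomorphism $\eta^f\colon\Per_f\to\CC^2$ is given by the periods of two differentials of the second kind. Each has the form $r(x)\,dx/y$, with a polynomial $r$ depending linearly on $f$. Put $M=(\eta^f(a_1)\ \eta^f(a_2))A^{-1}$. The space of Kleinian functions of weight 2 has the basis
\begin{equation}\label{eqBasis}
\exp(z^TMz)\,\theta[v_c,0](2A^{-1}z,2\Omega),\qquad c=0,\dots,3.
\end{equation}
The vector $\mathscr S_f$ is the unique basis of this space with Taylor polynomial of order 2 equal to
\begin{equation}\label{eqJet}
(z_1^2,\ 2z_1z_2,\ -z_2^2,\ 1)^T.
\end{equation}
For each Richelot step there are an explicit matrix $\mathfrak H$ and an explicit homogeneous quadratic map $\mathscr Q\colon\CC^4\to\CC^4$ such that
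\begin{equation}\label{eqLanden}
\mathscr S_f(z)=\exp(z^T\mathfrak Hz)\,\mathscr Q\bigl(\mathscr S_{\hat f}(z)\bigr),\qquad\eta^f(a)=2\eta^{\hat f}(a)+\mathfrak Ha\quad(a\in\Per_{\hat f}).
\end{equation}

Let $g$ have three distinct double roots $t_j$. For $h$ near $g$ choose a branch of $\sqrt h$ outside small discs around the $t_j$, depending holomorphically on $h$. Integration over the boundaries of the first two discs defines matrices $A(h)$ and $M(h)$, holomorphic in $h$. The matrix $A(g)$ is invertible, because the integral around $t_j$ is a non-zero multiple of $(1,t_j)^T$. Let $\mathscr T_h$ be the vector with Taylor polynomial~\eqref{eqJet} and components in
\[
\exp(z^TM(h)z)\,\Span\bigl\{\cos(2\pi v_c\cdot A(h)^{-1}z):c=0,\dots,3\bigr\}.
\]
The squares of the linear forms $v_1,v_2,v_3$ are linearly independent. So $\mathscr T_h$ exists, is unique, and depends holomorphically on $h$. If $h$ has three double roots, it is computed by residues, as in~\cite[Section~4]{S3}.

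\begin{theorem}\label{thKlein}
Let a Richelot sequence starting at $f$ converge to $g$ with exponent $s$, and put $\varepsilon_n=\exp(-2\pi s2^n)$. Let $g_N=g+O(\varepsilon_N)$ be any polynomials, and let $\mathscr S^{[N]}$ be obtained from $\mathscr T_{g_N}$ by applying~\eqref{eqLanden} for the steps $N-1,\dots,0$. Then, uniformly on compact subsets of $\CC^2$,
\[
\mathscr S_{f^{(n)}}=\mathscr T_g+O(\varepsilon_n),\qquad\mathscr S^{[N]}=\mathscr S_f+O(2^N\varepsilon_N).
\]
The same estimates hold for derivatives of any fixed order.
\end{theorem}
\begin{proof}
Finitely many fixed maps~\eqref{eqLanden} affect only the implied constants. So we may assume that the sequence consists of doublings along $L$. Take an obtuse basis of $L$.

The periods of $f^{(n)}$ over the three circles converge and lie in $L+2^n\Lambda_0$. Hence they are eventually constant and belong to $L$. They are primitive, have sum zero, and are proportional to the vectors $(1,t_j)^T$. By~\eqref{eqRoots} the form $v_j$ vanishes at $(1,t_j)^T$. So these periods are $a_1,a_2,a_3$ up to a common sign, which we may take to be positive. Thus $A=A(g)$, and the matrix $M_n$ attached to $f^{(n)}$ equals $M(g)+O(\varepsilon_n)$.

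Put $\zeta=A^{-1}z$ and
\[
\varphi_c^{(n)}(z)=\frac{\theta[v_c,0](2\zeta,2^{n+1}\Omega)}{\theta[v_c,0](0,2^{n+1}\Omega)},\qquad\varphi_c(z)=\cos(2\pi v_c\cdot\zeta).
\]
The denominators are even theta constants of $f^{(n+1)}$, so they are non-zero. The theta series and~\eqref{eqMonomial} give $\varphi^{(n)}=\varphi+O(\varepsilon_n)$ on compact sets. By~\eqref{eqBasis},
\[
\mathscr S_{f^{(n)}}=\exp(z^TM_nz)\,C_n\varphi^{(n)},\qquad\mathscr T_g=\exp(z^TM(g)z)\,C_\infty\varphi,
\]
with invertible constant matrices $C_n$ and $C_\infty$. Comparing the Taylor polynomials gives $C_n=C_\infty+O(\varepsilon_n)$. This proves the first estimate.

Write a vector at the $n$th level as $\exp(z^TM_nz)C_ny$. The second formula in~\eqref{eqLanden} says that $M_n=2M_{n+1}+\mathfrak H$. So the first becomes $y\mapsto Q_n(y)$, where $Q_n$ is a quadratic map independent of $z$ with $Q_n(\varphi^{(n+1)})=\varphi^{(n)}$. The Kummer surface is an irreducible quartic and lies on no quadric, so this identity determines $Q_n$. Therefore $Q_n$ is given by~\eqref{eqDuplZ}. Inserting
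\begin{align*}
\theta[0,0](0,2^{n+1}\Omega)&=1+O(\varepsilon_n),\\
\theta[v_j,0](0,2^{n+1}\Omega)&=2e^{\pi i2^{n-1}(\tau_k+\tau_l)}\bigl(1+O(\varepsilon_n)\bigr),
\end{align*}
we find that its coefficients differ by $O(\varepsilon_n)$ from those of
\[
Q(y)=(y_0^2,\ y_0y_1,\ y_0y_2,\ y_0y_3).
\]

Fix a compact set, let $R$ bound all $|\varphi_c|$ on it, and use the norm $\|y\|=\max(|y_0|,\max_j|y_j|/R)$. The differential of $Q$ at $\varphi(z)$ is $e\mapsto(2e_0,\,(e_j+\varphi_je_0)_j)$, which has norm at most 2. Let $E_n$ be the norm of the error in $y$ at the $n$th level. For a constant $C$ independent of $n$ and $N$ we have
\[
E_N\le C\varepsilon_N,\qquad E_n\le2(1+C\varepsilon_n+CE_{n+1})E_{n+1}.
\]
Put $C'=C\exp(1+C\sum_n\varepsilon_n)$, and let $N$ be so large that $CC'2^N\varepsilon_N\le1$. Then $E_n\le C'2^{N-n}\varepsilon_N$ by descending induction, since the inductive hypothesis gives $C\sum_{m>n}E_m\le1$. The case $n=0$ is the second estimate. All the functions involved are entire, so Cauchy's inequalities give the estimates for derivatives.
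\end{proof}

\section{The algorithm}\label{secAlgo}

The sequence in Theorem~\ref{thMain}(i) was constructed from a period matrix. The following modification of~\cite[Algorithm~5.2]{S3} finds an almost equally fast sequence from the roots alone. Its input is an admissible polynomial $f$, a point $z\in\CC^2$ and a number of steps $N\ge3$.

\begin{algo}\label{algMain}\hfill
\begin{enumerate}[label=(\arabic*)]
\item For each of the at most $15^3$ choices of $P^{(0)},P^{(1)},P^{(2)}$ with non-zero determinants, compute $f^{(3)}$, a right successor $P^{(3)}$ and the number $\xi_3$. Keep a choice with the least $\xi_3$.
\item Continue with right successors up to $f^{(N)}$.
\item In a fixed coordinate in which the roots stay bounded, replace both roots of each pair of $f^{(N)}$ by their mean, keeping the leading coefficient. Call the result $g_N$.
\item Evaluate $\mathscr T_{g_N}(z)$ and apply~\eqref{eqLanden} for the steps $N-1,\dots,0$.
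\end{enumerate}
\end{algo}

\begin{corollary}\label{corAlgo}
For every admissible $f$, the sequence chosen by Algorithm~\ref{algMain} converges with exponent $s\ge\mu(f)/11$, and
\[
\xi_n\le5\exp(-2\pi\mu(f)2^n/11)\le5\exp(-0.49\cdot2^n)\qquad(n\ge3).
\]
The output differs from $\mathscr S_f(z)$ by $O\bigl(2^N\exp(-2\pi\mu(f)2^N/11)\bigr)$, locally uniformly in $z$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thMain}(i), the chosen sequence has $\xi_3\le4.5\exp(-8\pi\mu/5)<1/16$. By Lemma~\ref{lemXi}(ii) it converges, and
\[
16\pi s\ge8\pi\mu/5-\log(4.5/4)-0.21.
\]
Hence $s\ge\mu/10-0.007\ge\mu/11$, because $\mu\ge\sqrt3/2$. The same lemma at the $n$th step gives $\xi_n\le4e^{0.21}\exp(-2\pi s2^n)$, and $4e^{0.21}<5$. Finally, $g_N-f^{(N)}=O(\max_j(\delta_j^{(N)})^2)=O(\varepsilon_N)$, so Theorem~\ref{thKlein} applies.
\end{proof}

\begin{remark}
The inequality $\xi_N\le2^{-D}$ is reached after at most $\log_2D+O(1)$ steps, with an absolute constant. Since $2^3/11>1/2$, Theorem~\ref{thMain}(ii) shows that asymptotically no Richelot sequence saves more than three steps, whatever the curve. These statements concern exact arithmetic, and the implied constant in the error of $\mathscr S_f$ depends on $f$ and on the compact set.
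\end{remark}

\end{document}
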